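# Pricing Reusable Resources Within a Constant of Optimal: The Value of Elapsed Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller prices $c$ reusable units whose usage durations are not memoryless. The optimal policy tracks how long each busy unit has been out. Tractable policies have therefore been measured against a fluid bound, and the resulting additive guarantees typically grow with $c$. We measure them against the optimal policy itself, for durations with a bounded, smooth hazard rate. If the best stock-dependent policy loses $L$ against the fluid bound, we show that it is within $\tilde O((1+L)^3/c+(1+L)/\sqrt c)$ of optimal. The gap thus vanishes for non-degenerate discrete valuations. For smooth, strictly concave rewards, the gap converges to an explicit constant, proportional to the variance of the hazard rate. An explicit policy that tracks one additional number has vanishing gap. With several customer classes and class-dependent durations, the same policy has bounded gap.

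**Key words:** reusable resources; dynamic pricing; constant regret; loss systems; value of information

## 1. Introduction

Rental cars, hotel rooms and cloud servers return to stock when their users are done. A seller who adjusts prices in real time sees how many units are idle and how long each busy unit has been out. Unless durations are exponential, these elapsed times predict future returns. They also make the state of the dynamic program $c$-dimensional.

Balseiro, Ma, and Zhang (2025), henceforth BMZ, proposed to ignore elapsed times. They showed that the best *stock-dependent* policy solves a convex program. It loses $\tilde\Theta(c^{1/(1+\alpha)})$ against a fluid relaxation, where $\alpha$ measures how flat the reward function is. This loss combines what every policy must lose to randomness with what is lost by discarding information. The fluid benchmark cannot separate the two. We ask:

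*How much reward is lost by ignoring elapsed times, and can a tractable policy match the optimal dynamic policy?*

**Model.** We use the model of BMZ, with Poisson arrivals, a concave reward function $g$, and i.i.d. durations with mean $d$. We assume that the hazard rate of the durations is bounded and smooth. This covers all phase-type laws as well as lognormal and Lomax laws.

**Performance Metric.** The *optimality gap* of a policy is the amount by which its long-run average reward falls short of the best non-anticipating policy, which may use the entire history.

**Overview of Analysis.** We couple an arbitrary policy to a birth-and-death *shadow chain* that generates bid prices. The chain moves with the actual admissions and returns as often as possible, but no policy can alter its law. This gives an exact identity for the reward of every policy. The terms that involve elapsed times are small, because the chain mixes much faster than the age profile changes.

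**Optimality Gap Results.** Theorem 1 bounds the gap of stock-dependent pricing with no smoothness or non-degeneracy condition on $g$. For non-degenerate discrete valuations, it improves the known bound from $O(\log^2c)$ to $O(\log^2c/\sqrt c)$.

**The Value of Elapsed Time.** For smooth rewards, the known bound on the gap was $\tilde O(c^{1/3})$. Theorem 2 shows that the gap converges to
$$\frac{x^*|g''(x^*)|}{2d}\left(d\int_0^\infty \frac{f(y)^2}{\bar G(y)}\,dy-1\right).$$
Here $x^*$ is the fluid admission probability, and $f$ and $\bar G$ are the density and tail of the duration. The theorem also gives an explicit policy whose gap tends to zero. Theorem 3 gives a bounded gap with several customer classes.

**Organization of the Paper.** Section 2 reviews related work and Section 3 states the model. Section 4 develops the shadow chain. Section 5 proves the main results, Section 6 treats multiple classes, and Section 7 concludes. Supporting proofs are in the E-Companion.

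## 2. Literature Review

**Reusable Resources in Steady State.** Static policies were analyzed by Paschalidis and Tsitsiklis (2000), Levi and Radovanović (2010), and Besbes et al. (2022). Elmachtoub and Shi (2023) compare static prices with the fully dynamic policy under general durations and obtain multiplicative guarantees. BMZ is the closest work. For exponential durations, Xie et al. (2025) obtain logarithmic loss against the fluid bound, and Bray (2026) attributes that loss to uncertainty about the near future. We know of no earlier bounded optimality gap for general durations in the scarce regime.

**Benchmarks Beyond the Fluid Bound.** For non-reusable inventory, Wang and Wang (2022) proved constant regret against the optimal pricing policy, even though that policy loses a logarithmic amount against the fluid bound. Our results are of this kind. Vera et al. (2021) obtain constant regret through Bellman inequalities. Our shadow prices are related in spirit to the gradient penalties of Brown and Smith (2014).

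**Control of Large Queues.** Kim and Randhawa (2018) and Qu and Varma (2026) study cube-root losses in Markovian queues. We borrow three general ideas: separation of time scales (Hunt and Kurtz 1994), renewal representations of many-server systems (Reed 2009, Kaspi and Ramanan 2013), and Hardy inequalities for birth-and-death chains (Miclo 1999).

## 3. Problem Formulation

### 3.1. Admission Control Model

There are $c$ units, all idle at time zero. Customers arrive as a Poisson process of rate $\lambda$. Each carries an independent uniform mark and an independent duration with law $G$ and mean $d$.

A policy chooses a predictable $x_t\in[0,1]$, with $x_t=0$ when no unit is idle. A customer is admitted if her mark is at most $x_t$. The policy learns a duration only when it ends. Reward accrues at rate $\lambda g(x_t)$, where $g$ is continuous, concave and non-decreasing, with $g(0)=0$. BMZ explain how this captures revenue and welfare under posted prices.

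**Assumption 1.** $G$ has a density $f$. Its hazard rate $h=f/\bar G$ and the derivatives $h',h''$ are bounded and continuous on $[0,\infty)$.

**Assumption 2.** $x^*:=c/(\lambda d)<1$, and $g$ has a supergradient $p>0$ at $x^*$.

Both assumptions are in force throughout. Let $J_t$ be the number of idle units. Let $Y_i(t)$ be the elapsed time of unit $i$, set to zero while the unit is idle. Admissions have intensity $a_t=\lambda x_t$, and returns have intensity
$$\mu_t=\sum_{i\text{ busy}}h(Y_i(t)).$$

### 3.2. Performance Metrics

The reward of a policy is the limit inferior of its expected average reward. Let $\mathsf{OPT}$ be the supremum over all policies. The *loss* of a policy is $\mathsf{FLU}=\lambda g(x^*)$ minus its reward.

A *stock-dependent* policy uses a probability $x_j$ whenever $J_t=j$. By Brumelle (1978, Theorem 3), the long-run law of $J$ then solves
$$\pi_j\lambda x_j=\pi_{j-1}(c-j+1)/d,\qquad 1\le j\le c. \tag{1}$$
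Its reward therefore depends on $G$ only through $d$. Let $\mathsf{SD}$ be the best such reward, and put
$$L=\mathsf{FLU}-\mathsf{SD},\qquad \ell=1+L.$$

### 3.3. Asymptotic Regime and Conventions

We let $c$ grow with $G$, $g$ and $x^*$ fixed. In proofs, we choose units of time and money so that $d=p=1$. The letter $C$ denotes constants independent of $c$ and of the policy, and $\tilde O$ hides powers of $\log c$.

Fix a free ultrafilter on the positive integers. Write $\langle X\rangle$ for the limit of $T^{-1}\int_0^T\mathbb EX_t\,dt$ along it, and put $\|X\|_k=\langle|X|^k\rangle^{1/k}$. Our bounds hold for every ultrafilter, and hence for every limit point of the average reward.

These averages are shift invariant and satisfy Hölder's inequality. For $(w*X)_t=\int_0^tw(s)X_{t-s}\,ds$, we have $\|w*X\|_k\le\|X\|_k\int|w|$. We write $\mathcal AX$ for the drift of $X$, so $\langle\mathcal AX\rangle=0$ when $X$ is bounded. Terms that vanish as $t\to\infty$ do not affect averages and are dropped.

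A duration is independent of the decision to admit. Hence, for bounded $\varphi$,
$$\Big\langle\sum_{i\text{ busy}}\varphi(Y_i)\Big\rangle=\langle a\rangle\int\varphi\,\bar G. \tag{2}$$
In particular, $\langle\mu\rangle=\langle a\rangle=c-\langle J\rangle$. Define
$$\Gamma(a)=\lambda g(x^*)+(a-c)-\lambda g(a/\lambda),\qquad a\in[0,\lambda].$$
This function is convex and nonnegative, with $\Gamma(c)=0$ and $\Gamma\le Cc$. Every policy satisfies
$$\text{loss}=\langle\Gamma(a)+J\rangle. \tag{3}$$
Finally, put $v=\mu-c$.

## 4. Reference Prices and Reduction to a Shadow Chain

### 4.1. Reference Prices

We first solve a problem in which units return at the constant rate $c$. Let
$$D(q)=\max_{a\in[0,\lambda]}\{(c-a)q-\Gamma(a)\}.$$
Then $D$ is convex and nonnegative, $D(0)=0$, and its slopes lie in $[c-\lambda,c]$. Given a scalar $\theta$, define
$$q_1=\frac{\Gamma(0)-\theta}{c},\qquad c(q_j-q_{j+1})=\theta+D(q_j)-j\quad(1\le j\le c). \tag{4}$$
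Put $\delta_j=q_j-q_{j+1}$, and let $\hat a_j$ attain the maximum in $D(q_j)$. Define $b_j\in[0,\lambda]$ by $D(q_j)-D(q_{j+1})=(c-b_j)\delta_j$. Set $\hat a_0=b_0=0$ and $q_0=q_1$.

**Proposition 1.** *For $c\ge C$, there is $\theta\in[0,CL]$ such that $q_1>\dots>q_c=q_{c+1}$, $q_c<0$, and $|q_j|\le C$. For $1\le j<c$,*
$$b_j\delta_j=c\,\delta_{j+1}+1,\qquad 0<\hat a_j\le b_j\le\hat a_{j+1}. \tag{5}$$
*Every policy satisfies*
$$\text{loss}=\theta+\langle B-v\,q_{J+1}\rangle,\qquad B=\Gamma(a)-\Gamma(\hat a_J)+(a-\hat a_J)q_J\ge0. \tag{6}$$

We fix this $\theta$. It is found by a one-parameter root search and does not depend on $G$. The bid price at stock level $j$ is $1+q_j$.

### 4.2. The Shadow Chain

Define a law $\hat\pi$ on $\{0,\dots,c\}$ and a law $\nu$ on $\{0,\dots,c-1\}$ by
$$\hat\pi_j\hat a_j=c\hat\pi_{j-1},\qquad \nu_kb_k=c\nu_{k-1}.$$

**Definition 1.** The *shadow chain* $K$ starts from $\nu$, independently of the system, and moves as follows.

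- At an admission, it steps down with probability $\min\{1,b_K/a\}$.
- At a return, it steps up with probability $\min\{1,c/\mu\}$.
- It makes extra down-steps at rate $(b_K-a)^+$ and extra up-steps at rate $(c-\mu)^+$.

Up-steps from $c-1$ are suppressed. The policy does not observe $K$.

In the joint filtration $(\mathcal F_t)$, the total jump rates of $K$ are $b_K$ and $c\mathbf 1\{K<c-1\}$. So under every policy, $K$ is a stationary Markov chain for this filtration. Put $Q=q_{K+1}$ and $\Delta=\delta_{K+1}$.

**Lemma 1.**

(a) *$\nu$ is stochastically smaller than $\hat\pi$. Both laws have mean at most $\theta$, mode at most $2\theta$, and mass at most $Ce^{-k/(C\ell)}$ on $[k,\infty)$.*

(b) *$q_{j+1}\ge-C\ell(j+1)/c$ for all $j$, and $q_j>0$ only if $j\le C\ell$.*

(c) *$\mathbb E\Delta\le C\ell/c$, $\mathbb E\Delta^2\le C/c$, and $\mathbb E|Q|\le C\ell^2/c$.*

(d) *Let $t_0=C\ell^2(\log c)/c$ with $C$ large. Suppose that $X'_t$ is $\mathcal F_{t-t_0}$-measurable, $|X'|\le Cc$, and $|\psi|\le C$. Then*
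$$\big|\langle X'\psi(K)\rangle-\langle X'\rangle\,\mathbb E\psi(K)\big|\le Cc^{-9}. \tag{7}$$

The next identity takes the place of the fluid bound. Let $\beta(a,q)=\Gamma(a)+(a-c)q+D(q)\ge0$.

**Proposition 2.** *Every policy satisfies*
$$\text{loss}=\theta+\langle S-vQ-v^-\Delta\rangle, \tag{8}$$
*where $S\ge0$. On $\{K\ge1\}$, we have $S=\min\{\beta(a,q_K),\beta(a,q_{K+1})\}$.*

Unlike the price in (6), the price in (8) has a law that the policy cannot influence.

### 4.3. The Return Intensity

Let $u$ be the renewal density of $G$, and let $\sigma^2=\int h^2\bar G-1$.

**Lemma 2.** *The functions $u'$ and $u''$ are bounded and integrable, and $u(t)\to1$. Under every policy,*
$$v=\xi-h(0)J-u'*J+c(u-1). \tag{9}$$
*Moreover:*

(a) *$\|\xi\|_k+\|\mathcal A\xi\|_k\le C_k\sqrt c$ for every $k$, and $\langle\xi^2\rangle=\sigma^2\langle a\rangle$.*

(b) *$\xi$ jumps only at returns, by $h(0)-h(Y_i)$ when unit $i$ returns.*

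(c) *For $t\ge t_0$,*
$$v_t=X'_t-h(0)J_t-\int_0^{t_0}u'(s)J_{t-s}\,ds+M_t.$$
*Here $X'_t$ is $\mathcal F_{t-t_0}$-measurable and $|X'_t|\le Cc$. The term $M_t$ is the increment over $[t-t_0,t]$ of a compensated jump process whose jumps are bounded and have rate at most $Cc$.*

## 5. Main Results

### 5.1. Optimality Gap of Stock-Dependent Policies

**Theorem 1.** *For all $c\ge2$,*
$$\mathsf{OPT}-\mathsf{SD}\le C\left(\frac{(1+L)^3\log c}{c}+\frac{1+L}{\sqrt c}\right),$$
*where $C$ depends only on $G$, $x^*$, $p$ and $g(x^*)$.*

**Implications of Theorem 1.** Suppose that $g(x)\ge g(x^*)+p(x-x^*)-C|x-x^*|^\alpha$ near $x^*$. BMZ (Theorem 2) prove that $L=\tilde O(c^{1/(1+\alpha)})$. They also prove that $L=O(\log^2c)$ when $g$ is linear near $x^*$, as it is for non-degenerate discrete valuations. This gives the following bounds.

| Shape of $g$ at $x^*$ | Loss against $\mathsf{FLU}$ (BMZ) | Gap to $\mathsf{OPT}$ (this paper) |
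|---|---|---|
| Kink, $\alpha=1$ | $O(\sqrt c)$ | no improvement |
| $1<\alpha\le3$ | $\tilde O(c^{1/(1+\alpha)})$ | $\tilde O(c^{(2-\alpha)/(1+\alpha)})$ |
| $3<\alpha<\infty$ | $\tilde O(c^{1/(1+\alpha)})$ | $\tilde O(c^{1/(1+\alpha)-1/2})$ |
| Locally linear | $O(\log^2c)$ | $O(\log^2c/\sqrt c)$ |
| Smooth, $g''(x^*)<0$ | $\tilde O(c^{1/3})$ | explicit constant (Theorem 2) |

In particular, the gap tends to zero whenever $\alpha>2$.

### 5.2. Proof of Theorem 1

The gap is at most $L$. We may therefore assume that $c$ is large and $\ell^2\log c\le c$.

**Step 1. A stock-dependent policy with loss close to $\theta$.** Use the rates $\hat a_j$. By (1), the law of the stock is
$$\pi_j\propto\hat\pi_j\prod_{i<j}(1-i/c).$$
The product is at most one. It is at least $1/C$ for $j\le2\theta$, and this range carries at least half of $\hat\pi$. Hence $\pi\le C\hat\pi$.

Evaluate this policy under exponential durations, where $v=-J$. Then (6) gives
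$$L-\theta\le\mathbb E_\pi[Jq_{J+1}]\le C\,\mathbb E_{\hat\pi}[J]\;\mathbb E_{\hat\pi}[q_{J+1}^+]\le C\theta\,\mathbb EQ^+\le C\ell^3/c.$$
The second inequality uses Chebyshev's association inequality, since $q_j$ is non-increasing. The last two use Lemma 1(a) and (c).

It remains to bound the loss of an arbitrary policy from below. We may assume that this loss is at most $\theta$, so that $\langle J\rangle\le C\ell$.

**Step 2. The term $\langle vQ\rangle$.** Let $\bar q=\mathbb EQ$. Since $\langle v\rangle=-\langle J\rangle$, replacing $Q$ by $Q-\bar q$ changes this term by at most $C\ell^3/c$. Multiply each of the four terms in Lemma 2(c) by $Q-\bar q$ and average.

- The term $X'$ contributes at most $Cc^{-9}$, by (7).
- The term $-h(0)J$ contributes at most $h(0)\langle J(\bar q-Q)^+\rangle$. By Lemma 1, $(\bar q-Q)^+\le C\ell^2(\log c)/c$ except with probability $c^{-10}$.
- The integral contributes at most $Ct_0\langle J\rangle$, because $u'$ and $Q$ are bounded.
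- The martingale has predictable variation at most $C\ell^2\log c$. By Bernstein's inequality, $|M_t|\le C\ell\log c$ except with probability $c^{-10}$, and $|M_t|\le Cc$ always. It contributes at most $C\ell\log c\;\mathbb E|Q-\bar q|+Cc^{-9}$.

Altogether, $\langle vQ\rangle\le C\ell^3(\log c)/c$.

**Step 3. The term $\langle v^-\Delta\rangle$.** The intensity $\mu$ decreases through aging, at rate at most $Cc$, and through returns, by a bounded amount each. Returns occur at rate at most $Cc$. So, except with probability $c^{-10}$,
$$v_t^-\le v_{t-t_0}^-+C\ell^2\log c.$$
Equation (9) gives $\langle|v|\rangle\le C(\sqrt c+\ell)$. By (7) and Lemma 1(c),
$$\langle v^-\Delta\rangle\le C(\sqrt c+\ell^2\log c)\,\ell/c.$$

Insert Steps 2 and 3 into (8), use $S\ge0$, and compare with Step 1. ∎

### 5.3. The Exact Value of Elapsed Time

**Assumption 3.** $g$ is three times continuously differentiable near $x^*$, and $g''(x^*)<0$.

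**Definition 2.** Let $n=\lceil c^{1/3}\log^2c\rceil$. In units with $d=1$, the *hazard-scaled policy* uses
$$a_t=\min\{\lambda,\ \hat a_{J}\,\mu/c\}\ \text{ if }J\le n,\qquad a_t=\lambda\ \text{ if }J>n,$$
where $J$ and $\mu$ are evaluated just before $t$. Let $\mathsf{HAZ}$ be its reward.

The policy multiplies a stock-dependent rate by the relative return intensity. It uses the elapsed times only through the single number $\mu_t$.

**Theorem 2.** *Under Assumption 3, as $c\to\infty$,*
$$\mathsf{OPT}-\mathsf{HAZ}\to0\qquad\text{and}\qquad \mathsf{OPT}-\mathsf{SD}\to\frac{x^*|g''(x^*)|}{2d}\left(d\int_0^\infty\frac{f^2}{\bar G}-1\right).$$

**Implications of Theorem 2.** The bracket is the variance of $d\,h(Y)$ when $Y$ has density $\bar G/d$. It vanishes exactly when $G$ is exponential. In every other case the limit is positive. Since $L=O(c^{1/3})$ here, the cubic term of Theorem 1 is sharp up to the logarithm.

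For example, take uniform valuations on $[0,1]$, $x^*=1/4$, and Erlang-2 durations. The bracket is about $0.193$ and the limit is about $0.048/d$. In a large system, all the elapsed times together are worth about 6% of one sale per mean duration.

Along Erlang laws of increasing order, the bracket diverges. So no constant bound holds uniformly over all duration laws.

### 5.4. Proof of Theorem 2

Let $\gamma=\Gamma''(c)$, and let $\rho=\gamma c=x^*|g''(x^*)|$. We show that both the optimal loss and the loss of the hazard-scaled policy equal
$$\theta-\rho(1+\sigma^2/2)+o(1). \tag{10}$$
Errors are measured by $\eta_j=\delta_{j+1}+(j+1)/c$ for $j<c$, with $\eta_c=1$.

**Lemma 3.** *Under Assumption 3, for large $c$:*

(a) *$\ell=O(c^{1/3})$, and $(a-c)^2/C\le c\,\Gamma(a)\le C(a-c)^2$.*

(b) *$\eta_0\ge1/C$, $\;|Q-\gamma\mathcal AK|\le C\eta_K$, and*
$$q_j^2+q_{j+1}^2+\delta_j+|q_{j+1}-\gamma(c-\hat a_j)|\le C\eta_j.$$

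(c) *Under both $\nu$ and $\hat\pi$, $\mathbb E\eta=O(c^{-2/3})$ and $\mathbb E\eta^2=O(1/c)$.*

(d) *For every real $z$,*
$$S\ge\gamma z(a-c)+zQ-\tfrac\gamma2z^2-C|z|(\eta_K+z^2/c^2).$$

**Step 1. Two moment identities.** Consider any policy with $\langle J\rangle=O(c^{1/3})$. Since $J\le c$, we have $\|J\|_2=O(c^{2/3})$ and $\|J\|_{8/7}=O(c^{5/12})$.

By Lemma 2(b), the drift of $\xi J$ is
$$\xi(\mu-a)+J\mathcal A\xi+\sum_{i\text{ busy}}h(Y_i)\big(h(0)-h(Y_i)\big).$$
Its average is zero. The middle term averages to at most $\|J\|_{8/7}\|\mathcal A\xi\|_8=o(c)$ in absolute value. By (2) and Lemma 2(a),
$$\langle\xi(a-\mu)\rangle=c\,(h(0)-1-\sigma^2)+o(c),\qquad\langle\xi^2\rangle=c\sigma^2+o(c). \tag{11}$$

**Step 2. Error terms for a near-optimal policy.** Take any policy with loss at most $\theta$, and let $z=\xi-h(0)K$. Then $\|z\|_k=O(\sqrt c)$ for every $k$.

By (3) and (9), both $\|a-c\|_2$ and $\|v\|_2$ are $O(c^{2/3})$. Let $W_t=\sup_{s\le t_0}|J_{t-s}-J_{t-t_0}|$. Doob's inequality gives
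$$\|W\|_2\le t_0\|a-\mu\|_2+C\sqrt{ct_0}=\tilde O(c^{1/3}).$$

Let $X$ be either $J$ or $|u'|*J$. Applying (7) to $X_{t-t_0}$ gives
$$\langle X\eta_K\rangle\le C\langle J\rangle\,\mathbb E\eta_K+C\|W\|_2\|\eta_K\|_2+o(1)=o(1).$$
Also, $\langle(|\xi|+K)\eta_K\rangle\le C\sqrt c\,\|\eta_K\|_{8/7}=O(c^{-1/12})$. By (9),
$$\langle(|v|+|z|+J+K)\,\eta_K\rangle=o(1). \tag{12}$$

Next, $(u'*J)_t$ differs by at most $Ct_0W_t$ from the $\mathcal F_{t-t_0}$-measurable variable
$$J_{t-t_0}\int_0^{t_0}u'(s)\,ds+\int_{t_0}^tu'(s)J_{t-s}\,ds.$$
Since $\mathbb E\mathcal AK=0$, Lemma 3 gives $\mathbb EQ=O(c^{-2/3})$. It also gives $\|Q\|_2=O(c^{-1/3})$. Hence (7) yields
$$\langle(u'*J)\,Q\rangle=o(1). \tag{13}$$

**Step 3. Lower bound for every policy.** Insert Lemma 3(d) into (8). We have $\Delta\le\eta_K$ and $z-v=h(0)(J-K)+u'*J$. So (12), (13) and Lemma 3(b) give
$$\text{loss}-\theta\ge\gamma\Big\langle z(a-\mu)+zv-\tfrac12z^2+h(0)(J-K)\mathcal AK\Big\rangle-o(1).$$
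Hölder's inequality with exponents $8$ and $8/7$ shows that $\langle zv\rangle$ and $\langle z^2\rangle$ both equal $\langle\xi^2\rangle+o(c)$.

The processes $J$ and $K$ jump together at rate at most $a+\mu$, always in the same direction. The drifts of $JK$ and $K^2$ therefore give
$$\langle J\mathcal AK\rangle\ge\langle K(a-\mu)\rangle-2c,\qquad\langle K\mathcal AK\rangle=-c+o(c).$$
The terms $\langle K(a-\mu)\rangle$ cancel. Using (11),
$$\text{loss}-\theta\ge\rho\big(h(0)-1-\sigma^2+\tfrac12\sigma^2-h(0)\big)-o(1).$$
This is the lower bound in (10), uniformly over policies.

**Step 4. Stability of the hazard-scaled policy.** Let $N^\infty_t$ count the customers who would be in service if all were admitted. Fix $T$ with $\int_0^T\bar G>x^*$.

Suppose that $J>n$ throughout $[t-T,t]$. Then every arrival in this window is admitted, so at most $c$ of them remain at time $t$. The number remaining is Poisson with mean $\lambda\int_0^T\bar G$. This event therefore has probability at most $e^{-c/C}$.

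Otherwise, either $J_t\le n$, or $J$ last rose above $n$ at some time $s\in[t-T,t]$. Nobody is rejected after $s$, so
$$J_t\le n+1+N_s^\infty-N_t^\infty.$$
Arrivals to the infinite-server system form a Poisson process of rate $\lambda$. Its departures form a Poisson process of rate at most $\lambda$. Doob's inequality now gives $\|J\|_k=O(\sqrt c)$ for every $k$. By (9), $\|v\|_k=O(\sqrt c)$ as well.

**Step 5. The law of its stock.** Call a quantity, or the long-run frequency of an event, *negligible* if it is $O(c^{-k})$ for every $k$. The event $\{|v|>c^{3/4}\}$ is negligible.

By Lemma 1(b) and Lemma 3(b), $\hat a_j\le c+o(c)$ for $j\le n$. So off that event, $a=\hat a_J\mu/c$ when $J\le n$, and $a\ge\mu$ when $J>n$.

Put $y_j=\langle\mu\mathbf 1\{J=j\}\rangle/c$. Upcrossings and downcrossings balance, so $\langle a\mathbf 1\{J=j\}\rangle=cy_{j-1}$. Up to negligible errors,
$$\hat a_jy_j=cy_{j-1}\quad(j\le n),\qquad y_j\le y_{j-1}\quad(j>n).$$
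Solve these relations outward from the mode of $\hat\pi$. Every multiplier is at most one, so the errors stay negligible. Thus $y_j$ is proportional to $\hat\pi_j$ for $j\le n$. The factor is at most $C$, because $\sum_jy_j\le C$.

By Lemma 1(a), $\hat\pi_n$ is negligible. Hence $\{J>n\}$ is negligible, and the long-run law of $J$ is at most $C\hat\pi$ up to negligible errors. In particular,
$$\|J\|_2=O(c^{1/3}),\qquad\|\eta_J\|_1=O(c^{-2/3}),\qquad\|\eta_J\|_2=O(c^{-1/2}). \tag{14}$$

**Step 6. Its loss.** Off negligible events, $a=\hat a_J(1+v/c)$. We expand $B$ in two cases.

- If $\eta_J$ is below a small constant, then $J\ge1$ and $\Gamma'(\hat a_J)=-q_J$. Taylor's theorem gives $B=\frac\gamma2v^2\big(1+O(|q_J|+|v|/c)\big)$.
- Otherwise $B\le C|v|$. Indeed, by concavity, the slope of $\lambda g(\cdot/\lambda)$ beyond $\hat a_J/2$ is at most $Cc/\hat a_J$.

Now use $a-\mu=(\hat a_J-c)(1+v/c)$, Lemma 3(b), and $v^2\sqrt{\eta_J}/c\le|v|\eta_J+|v|^3/c^2$. In both cases,
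$$B-vq_{J+1}=\tfrac\gamma2v^2+\gamma v(a-\mu)+O\big(|v|\eta_J+|v|^3/c^2\big). \tag{15}$$
The error averages to $o(1)$, by Step 4, (14) and Hölder's inequality. Also, $\langle v^2\rangle=c\sigma^2+o(c)$ by (9), (11) and (14).

The drifts of $J^2$ and $J\cdot(u'*J)$ give
$$\langle J(a-\mu)\rangle=\langle\mu\rangle=c+o(c),$$
$$\langle(u'*J)(a-\mu)\rangle=\langle J\,(u'(0)J+u''*J)\rangle=O(c^{2/3}).$$
Together with (9) and (11), these give $\langle v(a-\mu)\rangle=-c(1+\sigma^2)+o(c)$. By (6) and (15), the loss equals (10). Hence $\mathsf{OPT}-\mathsf{HAZ}\to0$.

**Step 7. The stock-dependent optimum.** Neither $L$ nor $\theta$ depends on $G$. For exponential durations, $\sigma=0$ and $\mu=c-J$, so the hazard-scaled policy is stock-dependent. Steps 3 and 6 then give $L=\theta-\rho+o(1)$.

Subtracting (10) gives $\mathsf{OPT}-\mathsf{SD}\to\rho\sigma^2/2$. Restoring the original units completes the proof. ∎

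## 6. Extension to Multiple Customer Classes

Now a fixed number of classes share the units. Class $i$ has arrival rate $\lambda_i\propto c$, reward function $g_i$, and duration law $G_i$ with mean $d_i$. The seller sets a separate admission rate $a^i_t$ for each class. BMZ reserve units for each class and obtain loss $\tilde O(c^{1/3})$ for smooth rewards. We pool the units instead.

Suppose that the fluid solution is interior and uses all capacity. That is, $x_i^*\in(0,1)$, $\sum_i\lambda_ix_i^*d_i=c$, and $g_i'(x_i^*)=pd_i$ for some $p>0$. Choose units so that $p=1$ and $\lambda_ix_i^*=\omega_ic$ with $\sum_i\omega_i=1$. Define
$$\Gamma_i(a)=\lambda_ig_i(x_i^*)+d_i(a-\omega_ic)-\lambda_ig_i(a/\lambda_i),$$
$$\Gamma(a)=\min\Big\{\sum_i\Gamma_i(a^i):\sum_ia^i=a\Big\}.$$
By (2) applied to each class, the loss is $\langle\sum_i\Gamma_i(a^i)+J\rangle$.

Solve (4) for this $\Gamma$. Let $\hat a_j^i$ minimize $\Gamma_i(a)+aq_j$, with $\hat a_0^i=0$, so that $\hat a_j=\sum_i\hat a_j^i$. Put $\kappa=\min_i1/x_i^*>1$. The hazard-scaled policy is now
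$$a^i=\min\{\kappa\omega_ic,\ \hat a_J^i\,\mu/c\}\ \text{ if }J\le n,\qquad a^i=\kappa\omega_ic\ \text{ if }J>n.$$

**Theorem 3.** *Suppose that every $G_i$ satisfies Assumption 1 and every $g_i$ satisfies Assumption 3 at $x_i^*$. Then the hazard-scaled policy has optimality gap $O(1)$.*

*Proof.* The conjugate $D$ is the sum of the class conjugates, so $\Gamma$ is smooth and strictly convex near $c$. Proposition 1 and Lemmas 1 and 3 therefore apply to the one-class system with cost (3). Identity (8) holds with "$\ge$", where $a=\sum_ia^i$. Identity (6) holds with $B$ summed over classes.

Below, $\zeta$ denotes any process with $\|\zeta\|_k=O(\sqrt c)$ for all $k$. For bounded $\varphi_i$, the sum of $\varphi_i(\text{elapsed time})$ over busy units, with $i$ the user's class, equals
$$\sum_i(\varphi_i\bar G_i)*a^i+\zeta. \tag{16}$$
To see this, reveal each duration at admission. The difference is then the terminal value of a martingale. Its quadratic variation is at most $CN_t^\infty$, and $N_t^\infty$ is Poisson with mean $O(c)$. The Burkholder–Davis–Gundy inequality gives (16).

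Take $\varphi_i=h_i$ and $\varphi_i=h_i'-h_i^2$, and use $f_i(0)+\int f_i'=0$. This gives
$$\|v\|_2+\|\mathcal A\mu\|_2\le C\Big(\sqrt c+\sum_i\|a^i-\omega_ic\|_2\Big). \tag{17}$$

**Step 1. Every policy loses at least $\theta-O(1)$.** If the loss is at most $\theta$, the right side of (17) is $O(c^{2/3})$. So
$$\|v_t-v_{t-t_0}\|_2\le t_0\|\mathcal A\mu\|_2+C\sqrt{ct_0}=\tilde O(c^{1/3}).$$
By (7) and Lemma 3(c), $\langle|v|\eta_K\rangle=O(1)$. The drift of $vK$ gives
$$|\langle v\mathcal AK\rangle|\le\|K\|_2\|\mathcal A\mu\|_2+O(c)=O(c).$$
Now apply (8) and Lemma 3(b).

**Step 2. Stability of the policy.** Repeat Step 4 of Section 5.4, counting only class-$i$ customers with marks below $\kappa x_i^*$. This gives $\|J\|_k=O(\sqrt c)$.

Let $u$ be the renewal density of the mixture $\sum_i\omega_iG_i$, which has mean one and satisfies Assumption 1. Put
$$w_i=f_i-u(0)\bar G_i-u'*\bar G_i,\qquad e^i=a^i-\omega_ia.$$
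Both $w_i$ and $w_i'$ are bounded and integrable. The renewal equation gives $\sum_i\omega_iw_i=0$. Using (16) with $\varphi_i=h_i$ and with $\varphi_i=1$, we obtain
$$v=-u(0)J-u'*J+\sum_iw_i*e^i+\zeta. \tag{18}$$

The definition of the policy gives $|e^i|\le C\mu|q_J|\mathbf 1\{1\le J\le n\}$. By Lemma 1(b), on this range $q_J\ge-C\ell n/c$, and $q_J>0$ forces $J\le n/2$. Also $c-\hat a_j\ge cq_j/C$ when $q_j>0$. So the drift of $((n-J)^+)^2$ is at most
$$-n\mu q_J^+/C+C\ell n^2+Cc.$$
Its jumps have size $O(n)$ and rate $O(c)$. Integrate over a unit interval and divide by $n$. This shows that $\int_{t-1}^t|e^i_s|\,ds$ has $k$-norm $\tilde O(c^{2/3})$ for every $k$.

The suprema of $|w_i|$ over consecutive unit intervals are summable. So (18) gives $\|v\|_k=\tilde O(c^{2/3})$. The event $\{|v|>c^{3/4}\}$ is again negligible, and Step 5 of Section 5.4 yields (14).

**Step 3. The policy loses at most $\theta+O(1)$.** Let $\gamma_i=\Gamma_i''(\omega_ic)$. Expanding each class conjugate gives
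$$\hat a_j^i-\omega_ic=(\gamma/\gamma_i)(\hat a_j-c)+O(c\eta_j).$$
Hence, off negligible events,
$$e^i=(\gamma/\gamma_i-\omega_i)(a-\mu)+O(c\eta_J).$$
The difference between $(a-\mu)\,dt$ and $-dJ$ is a martingale increment. Integration by parts therefore gives $\|w_i*(a-\mu)\|_2\le C(\|J\|_2+\sqrt c)$. By (14) and (18), $\|v\|_2=O(\sqrt c)$.

The argument for (15), applied class by class, gives
$$B-vq_{J+1}=\gamma v(a-\mu)+O(v^2/c+|v|\eta_J).$$
The error averages to $O(1)$ by (14).

Finally, $|a^i-\omega_ic|\le C(|v|+c\sqrt{\eta_J})$ off negligible events. So (17) gives $\|\mathcal A\mu\|_2=O(c^{2/3})$. The drift of $vJ$ gives
$$\langle v(a-\mu)\rangle\le\|J\|_2\|\mathcal A\mu\|_2+O(c)=O(c).$$
Identity (6) completes the proof. ∎

## 7. Conclusion

For smooth rewards, the fluid bound suggests that of order $c^{1/3}$ might be gained by optimizing over elapsed times. The true gain is a constant, and one extra statistic recovers it asymptotically. For non-degenerate discrete valuations, the gain vanishes.

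Several cases remain open. Assumption 1 excludes deterministic and bounded durations. Theorem 1 gives no improvement at a kink, and we have shown it to be sharp only for smooth rewards. Networks of resources would require a multidimensional replacement for the shadow chain.

## References

Balseiro SR, Ma W, Zhang W (2025) Dynamic pricing for reusable resources: The power of two prices. *Operations Research*. arXiv:2308.13822.

Besbes O, Elmachtoub AN, Sun Y (2022) Static pricing: Universal guarantees for reusable resources. *Operations Research* 70(2).

Bray RL (2026) The lookahead required to bound costs in the overloaded loss network is Θ(log(N)/N). arXiv:2601.14538.

Brown DB, Smith JE (2014) Information relaxations, duality, and convex stochastic dynamic programs. *Operations Research* 62(6).

Brumelle SL (1978) A generalization of Erlang's loss system to state dependent arrival and service rates. *Mathematics of Operations Research* 3(1).

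Elmachtoub AN, Shi J (2023) The power of static pricing for reusable resources. arXiv:2302.11723.

Gripenberg G, Londen SO, Staffans O (1990) *Volterra Integral and Functional Equations* (Cambridge University Press).

Hunt PJ, Kurtz TG (1994) Large loss networks. *Stochastic Processes and their Applications* 53(2).

Kaspi H, Ramanan K (2013) SPDE limits of many-server queues. *Annals of Applied Probability* 23(1).

Kim J, Randhawa RS (2018) The value of dynamic pricing in large queueing systems. *Operations Research* 66(2).

Levi R, Radovanović A (2010) Provably near-optimal LP-based policies for revenue management in systems with reusable resources. *Operations Research* 58(2).

Miclo L (1999) An example of application of discrete Hardy's inequalities. *Markov Processes and Related Fields* 5.

Paschalidis IC, Tsitsiklis JN (2000) Congestion-dependent pricing of network services. *IEEE/ACM Transactions on Networking* 8(2).

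Qu T, Varma SM (2026) Efficiency–reward trade-off in queues with dynamic arrivals. arXiv:2602.00351.

Reed J (2009) The G/GI/N queue in the Halfin–Whitt regime. *Annals of Applied Probability* 19(6).

Vera A, Banerjee S, Gurvich I (2021) Online allocation and pricing: Constant regret via Bellman inequalities. *Operations Research* 69(3).

Wang Y, Wang H (2022) Constant regret resolving heuristics for price-based revenue management. *Operations Research* 70(6).

Xie X, Gurvich I, Küçükyavuz S (2025) Dynamic allocation of reusable resources: Logarithmic regret in overloaded networks. *Operations Research*.

# E-Companion

## EC.1. Proof of Proposition 1

Subtracting consecutive equations in (4) gives $b_j\delta_j=c\delta_{j+1}+1$.

Suppose that $\theta\ge0$ and $\delta_c\ge0$. Backward induction gives $\delta_j>0$ and $b_j>0$ for $j<c$. We claim that $q_c<0$. Otherwise all $q_j$ with $j\le c$ are nonnegative, so $b_j\le c$ and $\delta_j\ge(c-j)/c$. Then $q_1\ge(c-1)/2$. For large $c$, this contradicts $q_1\le\Gamma(0)/c\le C$.

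Now take $\theta=0$. Since $D(q)\le cq$ for $q\ge0$, the recursion keeps every $q_j$ nonnegative. By the claim, $\delta_c<0$. At $\theta=c$, we have $\delta_c=D(q_c)/c\ge0$. By continuity, some $\theta\ge0$ gives $\delta_c=0$.

For this $\theta$,
$$(\lambda-c)|q_c|-\Gamma(\lambda)\le D(q_c)=c-\theta,$$
so $|q_j|\le C$ for all $j$. Since $c-\hat a_j$ is a subgradient of $D$ at $q_j$, convexity gives $\hat a_j\le b_j\le\hat a_{j+1}$. If $\hat a_1$ were zero, (4) would give $c\delta_1=-1$. Hence $\hat a_1>0$.

The recursion (4) can be written as
$$\Gamma(\hat a_j)+j+\hat a_jq_j-cq_{j+1}=\theta,\qquad0\le j\le c. \tag{EC.1}$$
Let $V(j)=\sum_{i=1}^jq_i$. Subtracting $\langle\mathcal AV(J)\rangle=\langle\mu q_{J+1}-aq_J\rangle=0$ from (3) gives (6).

Finally, apply (6) to the best stock-dependent policy under exponential durations, where $v=-J$. This gives $L\ge\theta-C\langle J\rangle\ge\theta-CL$. ∎

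## EC.2. Proof of Lemma 1

**(a)** Averaging (EC.1) against $\hat\pi$ gives
$$\theta=\mathbb E_{\hat\pi}[\Gamma(\hat a_J)+J]-c\hat\pi_cq_c\ge\mathbb E_{\hat\pi}J.$$
By (5), $\nu_k/\hat\pi_k$ is non-increasing, which gives the stochastic order. Also by (5), both laws are log-concave.

We argue for $\nu$; the same argument applies to $\hat\pi$. Let $m_0$ be a mode and let $A=1/\nu_{m_0}$. Since $\nu$ is non-decreasing up to $m_0$, we have $m_0\le2\theta$. Markov's inequality gives $A\le4\theta+2$.

Write $F_k=\sum_{i\le k}\nu_i$ and $T_k=\sum_{i\ge k}\nu_i$. By log-concavity, $F_k/\nu_k$ is non-decreasing and $T_k/\nu_k$ is non-increasing. Hence
$$F_k\le A\nu_k\quad(k\le m_0),\qquad T_k\le A\nu_k\quad(k\ge m_0). \tag{EC.2}$$
The second bound gives $T_{k+1}\le(1-1/A)T_k$ for $k\ge m_0$, and so the tail estimate.

**(b)** Multiplying the equality in (5) by $\nu_j$ gives $c\nu_{j-1}\delta_j=c\nu_j\delta_{j+1}+\nu_j$. Since $\delta_c=0$, summing gives
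$$c\,\nu_k\delta_{k+1}=T_{k+1}. \tag{EC.3}$$
Let $m$ be the number of positive terms among $q_1,\dots,q_c$. Then $b_k\le c$ for $k<m$ and $b_k\ge c$ for $k>m$. So we may take $m_0\in\{m-1,m\}$, and $m\le C\ell$.

By (4) and the bound $D(q)\le cq$ for $q\ge0$, we have $q_{m+1}\ge-\theta/c$. For $k\ge m$, (EC.2) and (EC.3) give $\delta_{k+1}\le A/c$. These two bounds prove (b).

**(c)** By (EC.3), $\mathbb E\Delta=\mathbb EK/c$ and $\mathbb E\Delta^2\le c^{-1}\sum_k\delta_k\le C/c$. Next,
$$\mathbb EQ^+\le\sum_{k<m}F_k\delta_{k+1}\le A\,\mathbb E\Delta.$$
Part (b) bounds $\mathbb EQ^-$.

**(d)** Write $\nabla\chi(k)=\chi(k+1)-\chi(k)$. By (EC.2), every function $\chi$ with $\chi(m_0)=0$ satisfies
$$\mathbb E|\chi(K)|\le A\sum_k\nu_k|\nabla\chi(k)|.$$
Take $\chi=(\psi-\psi(m_0))^2$, and let $\mathcal E=\sum_k\nu_k(\nabla\psi(k))^2$. Cauchy–Schwarz gives $\mathbb E\chi\le2A\sqrt{\mathcal E\,\mathbb E\chi}+A\mathcal E$. Therefore
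$$\operatorname{Var}\psi(K)\le(4A^2+2A)\,\mathcal E.$$
The chain is reversible with Dirichlet form $c\mathcal E$, so its spectral gap is at least $c/(C\ell^2)$. Consequently, $\mathbb E[\psi(K_t)\mid\mathcal F_{t-t_0}]$ is within $Cc^{-10}$ of $\mathbb E\psi(K)$ in $L^2$. This proves (7). ∎

## EC.3. Proof of Proposition 2

Consider the tangent line $H(j,k)=V(k)+(j-k)q_{k+1}$. Its increments from the state $(j,k)$ are as follows.

- A step of $J$ alone changes $H$ by $\pm q_{k+1}$.
- A down-step of $K$ alone changes it by $(j-k)\delta_k$.
- An up-step of $K$ alone changes it by $-(j-k-1)\delta_{k+1}$.
- A joint step changes it by the sum of the separate increments, less $\delta_k$ if downward and less $\delta_{k+1}$ if upward.

These formulas also cover suppressed steps, because $\delta_c=0$. Joint steps occur at rates $\min\{a,b_k\}$ and $\min\{\mu,c\}$.

For $k\ge1$, (5) gives
$$\mathcal AH=(\mu-a)q_{k+1}+j-k+v^-\delta_{k+1}-\min\{a,b_k\}\delta_k.$$
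By (4), $\theta=b_k\delta_k-D(q_{k+1})+k$. Therefore
$$\Gamma(a)+j-\mathcal AH=\theta+S-vq_{k+1}-v^-\delta_{k+1}, \tag{EC.4}$$
with $S=\beta(a,q_{k+1})-(b_k-a)^+\delta_k$. Since $\beta(a,q_k)-\beta(a,q_{k+1})=(a-b_k)\delta_k$, this $S$ is the stated minimum.

For $k=0$, we have $\mathcal AH=(\mu-a)q_1-cj\delta_1+v^-\delta_1$. Then (EC.4) holds with
$$S=\beta(a,q_1)+(j-1)(1+c\delta_1).$$
This is nonnegative for $j\ge1$. For $j=0$, we have $a=0$ and $\beta(0,q_1)=\theta+D(q_1)=1+c\delta_1$, so $S=0$.

Averaging (EC.4) proves (8). ∎

## EC.4. Proof of Lemma 2

Let $P_s$ be the semigroup of the age process of a renewal process with law $G$. Its generator is
$$\mathcal G\varphi=\varphi'+h\,(\varphi(0)-\varphi).$$
Let $\varphi$ be bounded with a bounded continuous derivative. Then $\partial_sP_s\varphi=\mathcal GP_s\varphi=P_s\mathcal G\varphi$. Put $u_\varphi(s)=P_s\varphi(0)$, so that $u_\varphi'$ is bounded.

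**Integrability.** Write $\mathcal L$ for the Laplace transform in the variable $z$. The renewal equation gives
$$\varphi(0)+\mathcal L[u_\varphi']=\frac{\mathcal L[\varphi\bar G]}{\mathcal L[\bar G]}=\frac{\varphi(0)+\mathcal L[\varphi\bar G+(\varphi\bar G)']}{1+\mathcal L[\bar G-f]}.$$
The last denominator equals $(1+z)\mathcal L[\bar G]$. It has no zero with $\operatorname{Re}z\ge0$, because $G$ has a density and mean one.

The Paley–Wiener theorem (Gripenberg et al. 1990, Chapter 2, Theorem 4.1) states the following. If $w\in L^1(\mathbb R_+)$ and $1+\mathcal L[w]$ has no such zero, then $1/(1+\mathcal L[w])=1+\mathcal L[r]$ for some $r\in L^1(\mathbb R_+)$.

Since $|(\varphi\bar G)'|\le C\bar G$, it follows that $u_\varphi'$ is integrable. Setting $z=0$ shows that $u_\varphi(s)\to\int\varphi\bar G$. Conditioning on the first renewal gives the same limit for $P_s\varphi(y)$.

**Representation.** Fix $t$, and consider $Z_s=\sum_{i=1}^cP_{t-s}\varphi(Y_i(s))$. An admission does not change $Z$. A busy unit contributes zero drift, and an idle unit contributes drift $-u_\varphi'(t-s)$. Therefore
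$$\sum_{i=1}^c\varphi(Y_i(t))=c\,u_\varphi(t)-(u_\varphi'*J)_t+\xi_t^\varphi, \tag{EC.5}$$
where $\xi^\varphi_t$ is the terminal value of the martingale part of $Z$.

Take $\varphi=h$ and $\xi=\xi^h$. Then $u_h=u$, and the left side is $\mu_t+h(0)J_t$. This proves (9) and (b). Starting $Z$ at time $t-t_0$ proves (c).

Next take $\varphi=\mathcal Gh$, for which $u_\varphi=u'$. This shows that $u''$ is bounded and integrable. Computing the drift of $\xi$ from (EC.5) gives
$$\mathcal A\xi=\sum_{i=1}^c\mathcal Gh(Y_i)-cu'+u''*J=\xi^{\mathcal Gh}.$$

**Moments.** Consider a customer admitted at time $t-r$ with duration $y\le r$. She contributes
$$w(r,y)=\big(P_{r-y}\varphi(y)-P_{r-y}\varphi(0)\big)^2$$
to the quadratic variation of the martingale. Integration by parts gives
$$\frac d{ds}\int(P_s\varphi)^2\,\bar G=-\int\big(P_s\varphi-P_s\varphi(0)\big)^2f.$$
Integrating over $s$ yields
$$\int_0^\infty\!\!\int_0^rw(r,y)f(y)\,dy\,dr=\int\varphi^2\bar G-\Big(\int\varphi\bar G\Big)^2.$$
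For $\varphi=h$, this gives $\langle\xi^2\rangle=\sigma^2\langle a\rangle$.

The quadratic variation is at most the sum of $w$ over all arriving customers, admitted or not. That is a Poisson sum with bounded terms and mean $O(c)$. The Burkholder–Davis–Gundy inequality gives $\|\xi^\varphi\|_k\le C_k\sqrt c$, which proves (a). ∎

## EC.5. Proof of Lemma 3

The function $\Gamma/c$ is a fixed function of $a/c$, and $D/c$ is a fixed function of $q$. They are convex, and they are three times continuously differentiable near their zeros, with positive second derivatives there. This gives the bounds on $\Gamma$ in (a). For every subgradient $D'$, it also gives
$$|\gamma D'(q)-q|\le Cq^2,\qquad D(q)\le Ccq^2,\qquad D(q)\ge cq^2/C, \tag{EC.6}$$
where the last bound holds on bounded sets.

**(a)** Take $\pi_j\propto(j+1)^2e^{-j/c^{1/3}}$, and define admission rates by (1). For large $c$, these rates are at most $\lambda$. They differ from $c$ by at most $C\big(j+c/(j+1)+c^{2/3}\big)$. Under $\pi$, we have $\mathbb EJ^2=O(c^{2/3})$ and $\mathbb E(J+1)^{-2}=O(c^{-2/3})$. So (3) gives $L=O(c^{1/3})$.

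**(b)** The case $j=c$ is immediate. For $j<c$, (4) gives $D(q_{j+1})\le c\eta_j$, so $q_{j+1}^2\le C\eta_j$. Since $q_1\ge1/C$, we get $\eta_0\ge1/C$. This settles the case $j=0$.

Let $1\le j<c$. If $b_j\ge c/2$, then (5) gives $\delta_j\le2\eta_j$. Otherwise $q_j\ge\varepsilon$ for a small fixed $\varepsilon>0$. The map $q\mapsto q-D(q)/c$ is non-decreasing, so (4) gives
$$q_{j+1}\ge\varepsilon-D(\varepsilon)/c-\theta/c\ge\varepsilon/2.$$
Then $\eta_j\ge1/C$. In both cases $\delta_j\le C\eta_j$, and hence $q_j^2\le C\eta_j$.

Both $c-\hat a_j$ and $c-b_j$ are subgradients of $D$ at points of $[q_{j+1},q_j]$. The remaining bounds follow from (EC.6). For $\mathcal AK=c-b_K-c\mathbf 1\{K=c-1\}$, we also use $\mathbf 1\{K=c-1\}\le\eta_K$.

**(c)** For $\nu$, use Lemma 1(a) and (c). For $\hat\pi$, equations (4) and (EC.6) give
$$\eta_j\le C(q_{j+1}^+)^2+C(q_{j+1}^-)^2+(\theta+j+1)/c.$$
The first term is non-increasing in $j$. Its moments under $\hat\pi$ are therefore at most its moments under $\nu$, where it is bounded by $C\eta$. The other two terms have $L^2$ norm $O(c^{-2/3})$, by Lemma 1(a) and (b).

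**(d)** The definition of $D(q-\gamma z)$ gives
$$\beta(a,q)\ge\gamma z(a-c)+D(q)-D(q-\gamma z).$$
Integrating the first bound in (EC.6) gives
$$D(q)-D(q-\gamma z)\ge zq-\tfrac\gamma2z^2-C|z|(q^2+z^2/c^2).$$
For $K\ge1$, apply this to $q=q_K$ and $q=q_{K+1}$, and use (b). For $K=0$, the right side of (d) is nonpositive once $C$ is large, because $\eta_0$ is bounded below. ∎
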